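# A necessary and sufficient condition for the integration formula of Chern forms on quasi-projective varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that the total Monge–Ampère mass of integrable adelic line bundles on a quasi-projective variety equals their intersection number. We treat all continuous plurisubharmonic metrics of logarithmic growth, over $\mathbb C$ and over complete non-archimedean fields of any characteristic. Each such metric determines a nef b-divisor. We bound the difference between intersection number and mass, from above and from below, by one capacity exponent of the metric. This decides exactly when the mass equals the self-intersection number. It also shows that Guo's formula holds for adelic line bundles with plurisubharmonic metrics, with no nefness or integrability hypothesis.

## 1. Introduction

Let $K$ be $\mathbb C$ or a field complete for a non-trivial non-archimedean absolute value. Let $U$ be a geometrically integral quasi-projective $K$-variety of dimension $n\ge1$. We study the formula
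$$\int_{U^{\rm an}}c_1(\overline L_1)\cdots c_1(\overline L_n)=\widetilde L_1\cdots\widetilde L_n .\tag{1}$$

### Previous results

Guo [Guo] proved (1) for the integrable adelic line bundles of Yuan–Zhang, extending cases due to Gauthier–Vigny [GV] and Yuan–Zhang [YZ]. By multilinearity, this is a theorem about limits of nef model metrics in the boundary topology. Cai–Gubler [CG] develop that framework further. Over non-archimedean fields I know of no general result on (1) outside it, and of no necessary condition.

More is known over $\mathbb C$. Botero–Burgos Gil–Holmes–de Jong [BBHJ] proved (1) for almost asymptotically algebraic singularities, with $\widetilde L_i$ the b-divisor defined by Lelong numbers. By Darvas–Xia [DX] and Xia [Xia], a singular psh metric of positive mass satisfies $\int c_1(\overline L)^n=\widetilde L^n$ exactly when it is $\mathcal I$-good. Dong [Do] recently proved that an adelic line bundle on a smooth complex variety has nef geometric part if its metric is psh. These results rest on $L^2$ methods, which are not available over a general valued field.

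### Definitions

A *model* is a normal projective variety birational to $U$, taken smooth if $K=\mathbb C$. A *model divisor* is a $\mathbb Q$-Cartier $\mathbb Q$-divisor on a model, identified with its pull-backs. It is *ample* if it is ample on some model. A *Green function* of a model divisor $M$ is $g_M=-\log\|1_M\|$ for a continuous metric on $\mathcal O(M)$. It is unique up to a bounded function. The letter $V$ always denotes a sufficiently small dense Zariski open subset of $U$. We write
$$g\preceq M\quad\text{if}\quad g\le g_M+O(1)\ \text{ on some }V^{\rm an}.$$

A continuous function is *psh* if it is locally a uniform limit of smooth psh functions, in the sense of [CLD] when $K$ is non-archimedean. Let $\overline L$ be a line bundle on $U$ with a continuous metric whose local weights are psh. Choose a non-zero rational section $s$ and put $g=-\log\|s\|$. The metric has *logarithmic growth* if $g\preceq M$ for some $M$. We then define the b-divisor $\widetilde L=D(g)$ by
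$$\operatorname{ord}_E D(g)=\inf\{\operatorname{ord}_EM:\ g\preceq M\}$$
for all prime divisors $E$ on all models. As in [DF], put
$$\widetilde L_1\cdots\widetilde L_n=\inf\{N_1\cdots N_n:\ N_i\ge \widetilde L_i\text{ nef model divisors}\}.\tag{2}$$
For strongly nef adelic line bundles this is the Yuan–Zhang intersection number (§6).

Fix an effective ample divisor $A$ on a model $X_0$, with a continuous semipositive metric and Green function $g_A$. The Alexander–Taylor capacity of a compact set $W\subset X_0^{\rm an}$ is
$$\operatorname{cap}(W)=\inf\Big\{\big(\sup_W\|\sigma\|\big/\sup_{X_0^{\rm an}}\|\sigma\|\big)^{1/m}:\ m\ge1,\ 0\ne\sigma\in H^0(X_0,mA)\Big\}.$$
For other sets, take the supremum over compact subsets.

**Definition.** The exponent $\delta(\overline L)=\delta(g)$ is the infimum of the $\varepsilon>0$ for which there are $M$, $g_M$ and $V$ with $g\le g_M$ on $V^{\rm an}$ and
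$$\operatorname{cap}\{x\in V^{\rm an}:\ g_M(x)-g(x)\ge t\}\le e^{-t/\varepsilon}\qquad\text{for all large }t.\tag{3}$$

Neither (2) nor $\delta$ depends on the choice of rational sections. The condition $\delta=0$ is the Cauchy condition of Yuan–Zhang, with the pointwise estimate relaxed to an estimate in capacity.

### Results

**Theorem 1.** *Let $\overline L,\overline L_1,\dots,\overline L_n$ be line bundles on $U$ with continuous psh metrics of logarithmic growth. Their exponents $\delta$ are finite, and the following hold.*

*(a) We have*
$$0\le \widetilde L_1\cdots\widetilde L_n-\int_{U^{\rm an}}c_1(\overline L_1)\cdots c_1(\overline L_n)\le\sum_{i=1}^n\delta(\overline L_i)\;A\cdot\prod_{j\ne i}\widetilde L_j .$$

*(b) Let $k>0$ be such that $kA-M$ is pseudoeffective for some model divisor $M\ge\widetilde L$. With $\delta=\delta(\overline L)$,*
$$\Big(\frac{\delta}{k+\delta}\Big)^{n}\,\widetilde L^n\ \le\ \widetilde L^n-\int_{U^{\rm an}}c_1(\overline L)^n\ \le\ n\,\delta\;A\cdot\widetilde L^{n-1}.$$

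*(c) Hence $\int_{U^{\rm an}}c_1(\overline L)^n=\widetilde L^n$ if and only if $\delta(\overline L)=0$ or $\widetilde L^n=0$.*

The main step is the following substitute for Demailly approximation. It shows that $\widetilde L$ is a nef b-divisor.

**Theorem 2.** *Let $\overline L$ and $g$ be as above. For every model divisor $M\ge\widetilde L$ and every rational $\eta>0$, there are an ample model divisor $N$ and an effective $A'\sim_{\mathbb Q}A$ with*
$$g\preceq N\le M+\eta A'.$$
*In particular, $\widetilde L^n=\inf\{\operatorname{vol}(M):M\ge\widetilde L\}$.*

**Corollary 3.** *Let $\overline L,\overline L_i$ be adelic line bundles on $U$ with psh metrics. They are not assumed nef or integrable.*

*(a) Their exponents $\delta$ vanish. So (1) holds, and $\int_{U^{\rm an}}c_1(\overline L)^n$ is the Yuan–Zhang volume of $\widetilde L$.*

*(b) If $U$ is smooth and $\operatorname{char}K=0$, then their geometric parts are nef in the sense of Yuan–Zhang, and the right side of (1) is the Yuan–Zhang intersection number.*

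Corollary 3(a) contains Guo's theorem, which our proof does not use. Corollary 3(b) extends Dong's theorem to non-archimedean places, including $p$-adic ones. In §7 we show, over every $K$, that the class $\delta=0$ contains non-adelic metrics. We also show that for $n\ge 2$ formula (1) can fail, and that the exponents $n$ and $1$ of $\delta$ in Theorem 1(b) are optimal.

To my knowledge, all three results are new over non-archimedean fields. Over $\mathbb C$ the new part is the pair of estimates in terms of $\delta$. There, for positive mass, Theorem 1(c) describes $\mathcal I$-goodness by capacity.

## 2. Preliminaries

Put $H^0(mM)=\{f\in K(U)^\times:\operatorname{div}f+mM\ge0\}\cup\{0\}$. We use the following elementary facts.

- $g_M\preceq M'$ if and only if $M\le M'$.
- The minimum of two model divisors is a model divisor, with Green function $\min(g_M,g_{M'})$.
- Every model divisor is at most $kA'$ for some $k$ and some effective $A'\sim_{\mathbb Q}A$.
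- Intersection numbers of nef divisors are increasing in each factor.

For $A'=A+\frac1m\operatorname{div}f$ we put $g_{A'}=g_A-\frac1m\log|f|$. Then $dd^cg_{A'}=dd^cg_A$ on $V^{\rm an}$.

Let $P$ be semiample. A *psh Green function* of $P$ is a uniform limit of functions $\frac1m\max_j(\log|f_j|+c_j)$, where the $f_j\in H^0(mP)$ generate $\mathcal O(mP)$. For $P$ ample, these are exactly the Green functions of continuous semipositive metrics [BE, §7]. If $p,p'$ are psh Green functions of $P\le P'$, then $\max(p,p')$ is one of $P'$.

If $H$ is ample on $X$ with psh Green function $h$, let $\operatorname{PSH}(h)$ be the set of $w\in C^0(X^{\rm an})$ such that $h+w$ is a psh Green function of $H$. For non-empty compact $W$, the definitions give
$$-\log\operatorname{cap}(W)=\sup_{w\in\operatorname{PSH}(g_A)}\big(\sup w-\sup_Ww\big).\tag{4}$$

Write $\operatorname{MA}(\varphi)=(dd^c\varphi)^n$. Our analytic input consists of six known facts. For the first three, see [BT] over $\mathbb C$, and [CLD, §§5.6, 6] and [BE, §8] otherwise.

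**(F1)** Being psh is a local property, stable under maxima and positive linear combinations. The product $dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_n$ of psh functions is a positive Radon measure. It is symmetric, multilinear, local, and continuous under locally uniform limits.

Below, $\Theta$ denotes a product of currents $dd^c\varphi_i$ of the appropriate degree, with $\varphi_i$ psh.

**(F2)** If psh functions $\varphi,\psi$ on $V^{\rm an}$ agree outside a compact set, then $\int(dd^c\varphi-dd^c\psi)\wedge\Theta=0$.

**(F3)** For psh Green functions $p_i$ of semiample $P_i$, the product is the usual Monge–Ampère or Chambert-Loir measure. It has mass $P_1\cdots P_n$ on every $V^{\rm an}$.

In the remaining facts, $H$ is ample on a model $X$, with psh Green function $h$.

**(F4)** (Submean value property, [BJ, Theorem 1.26].) There is $C$ with $\int(\sup w-w)\operatorname{MA}(h)\le C$ for all $w\in\operatorname{PSH}(h)$. By integration by parts, it is enough to know this for one $h$.

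**(F5)** (Orthogonality.) For $f\in C^0(X^{\rm an})$ and $\eta>0$, there is $w\in\operatorname{PSH}(h)$ with $w\le f$ and $\int(f-w)\operatorname{MA}(h+w)<\eta$. See [BJ, §2 and Appendix B]. Over an arbitrary non-archimedean field this rests on [BE, BGM]. It does not require continuity of envelopes.

**(F6)** Given a non-empty open $O\subset X^{\rm an}$, one can choose $h$ with $\operatorname{MA}(h)(O)>0$.

Fact (F6) is clear over $\mathbb C$. Otherwise, take a model function that is positive somewhere and negative outside $O$. It is determined on an $O_K$-model carrying an ample extension of a multiple of $H$. It attains its maximum at a Shilov point of that model, and the Chambert-Loir measure of the extension charges every Shilov point.

**Lemma 2.1.** *Let $V\subset\mathbb A^r$ be a closed embedding and put $\rho=\max(0,\log|z_1|,\dots,\log|z_r|)$. Consider psh functions on $V^{\rm an}$ that are at most $k\rho+O(1)$ for some $k$.*

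*(a) Their mixed masses are finite. If $\varphi\le\psi+O(1)$, then $\int dd^c\varphi\wedge\Theta\le\int dd^c\psi\wedge\Theta$.*

*(b) For any two such functions $\varphi,\psi$, put $\Omega=\{\psi<\varphi\}$. For $1\le j\le n$,*
$$\int_\Omega(dd^c\varphi)^j\wedge\Theta\le\int_\Omega(dd^c\psi)^j\wedge\Theta+\Big[\int(dd^c\max(\varphi,\psi))^j\wedge\Theta-\int(dd^c\psi)^j\wedge\Theta\Big].$$
*The bracket vanishes if $\varphi\le\psi+O(1)$.*

*(c) Mixed measures of arbitrary psh functions on $V^{\rm an}$ do not charge proper Zariski closed subsets.*

*Proof.* (a) The function $\rho$ is proper. So for $\eta>0$, the function $\max(\varphi,\psi+\eta\rho-R)$ equals $\psi+\eta\rho-R$ outside a compact set. For large $R$ it equals $\varphi$ near any given compact set. By (F2),
$$\int dd^c\varphi\wedge\Theta\le\int dd^c\psi\wedge\Theta+\eta\int dd^c\rho\wedge\Theta .$$
Taking $\psi=k\rho$ in each factor in turn bounds every mixed mass by a multiple of $\int\operatorname{MA}(\rho)$, which is finite by (F3). Now let $\eta\to0$.

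(b) Put $\chi=\max(\varphi-\eta,\psi)$. It equals $\varphi-\eta$ on the open set $\{\psi<\varphi-\eta\}$, and it equals $\psi$ near the complement of $\Omega$. Therefore
$$\int(dd^c\chi)^j\wedge\Theta\ge\int_{\psi<\varphi-\eta}(dd^c\varphi)^j\wedge\Theta+\int_{V^{\rm an}\setminus\Omega}(dd^c\psi)^j\wedge\Theta .$$
By (a), we may replace $\chi$ by $\max(\varphi,\psi)$ on the left. Let $\eta\to0$.

(c) It suffices to treat $\operatorname{MA}(\varphi)$ on $\{\rho<R\}$. For large $k$, glue $\max(\varphi,k(\rho-R-1))$ on $\{\rho<R+3\}$ to $k(\rho-R-1)$ on $\{\rho>R+2\}$. This reduces us to $\varphi=k\rho+O(1)$. Let $V'\subset V$ be dense, open and affine. By (a), $\operatorname{MA}(\varphi)$ and $\operatorname{MA}(k\rho)$ have the same mass on $V^{\rm an}$, and also on $V'^{\rm an}$. By (F3), $\operatorname{MA}(k\rho)$ has the same mass on these two sets. ∎

Let $\mathcal P$ be the cone of psh functions $g$, each defined on some $V^{\rm an}$, with $g\preceq M$ for some $M$. Lemma 2.1 applies to any finite subset of $\mathcal P$ once $V$ is small, and the masses do not depend on $V$. From now on all factors of $\Theta$ come from $\mathcal P$. It suffices to prove Theorems 1 and 2 for functions in $\mathcal P$.

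**Lemma 2.2** (Bernstein–Walsh inequality). *Let $M$ be a model divisor and $O\subset V^{\rm an}$ a non-empty open set. There is $C$ such that every psh Green function $p$ of every semiample $P\le M$ satisfies*
$$\sup(p-g_M)\le\sup_O(p-g_M)+C.$$

*Proof.* Write $M=H-H'$ with $H,H'$ ample. Choose psh Green functions $h,h'$ with $\operatorname{MA}(h)(O)>0$, using (F6). We may assume $g_M=h-h'$. Then $w=\max(p-g_M,-R)=\max(p+h',h-R)-h$ lies in $\operatorname{PSH}(h)$. By (F4), $\operatorname{MA}(h)(O)\,(\sup w-\sup_Ow)$ is bounded independently of $p$ and $R$. Let $R\to\infty$. ∎

## 3. Proof of Theorem 2

**Lemma 3.1** ([BDPP]). *Let $H\le M$ with $H$ ample, and let $\eta>0$. There is a semiample $P$ with $H\le P\le M$ and $(M-P)\cdot P^{n-1}<\eta$.*

*Proof.* Let $P_m$ be $\frac1m$ times the moving part of $|mM|$. For divisible $m$ we have $H\le P_m\le M$. Fujita approximation [LM, Theorem 3.3], applied over $\overline K$, gives $P_m^n\to\operatorname{vol}(M)$.

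Choose $G$ with $G$ and $M+G$ ample. For nef $B,B'$, Siu's inequality says $\operatorname{vol}(B-B')\ge B^n-nB^{n-1}\cdot B'$. Take $B=(1-t)P_m+t(M+G)$ and $B'=tG$, with $0<t<1$. Since $B-B'\le M$, we get
$$\operatorname{vol}(M)\ge P_m^n+nt\,(M-P_m)\cdot P_m^{n-1}-Ct^2 .$$
Here $C$ is independent of $m$ and $t$, because $P_m$ is bounded above by a fixed nef divisor. Let $m\to\infty$ and then $t\to0$. ∎

The next lemma uses the standard multiplier ideal approximation (compare [La, §11.4] and [DF]), carried out on an alteration.

**Lemma 3.2.** *Let $M$ be big and $\eta>0$ rational. There are an ample model divisor $N$ and an effective $A'\sim_{\mathbb Q}A$ such that $N\le M+\eta A'$ and $H^0(mM)\subset H^0(mN)$ for all $m\ge1$.*

*Proof.* After scaling, $M$ is Cartier on a model $X$. By [dJ] there is an alteration $Y\to X_{\overline K}$ with $Y$ smooth and projective. Let $M_Y$ be the pull-back of $M$. Let $J_k$ be the asymptotic multiplier ideal of $\|kM_Y\|$ in characteristic $0$, and the asymptotic test ideal in positive characteristic. Fix an effective $G\sim K_Y+(n+1)H_Y$, where $H_Y$ is very ample and $|G|$ is base point free. By [La, §§11.1–11.2] and [Mu, §§3–4]:

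- $\mathcal O(kM_Y+G)\otimes J_k$ is globally generated;
- the base ideal of $|kmM_Y|$ is contained in $J_k^m$.

Let $F_k\ge0$ be the divisor of $J_k$ on its normalized blow-up. By the first property,
$$N_k=M_Y+(G-F_k)/k\tag{5}$$
is nef. If $f\in H^0(mM)$, the second property applied to $f^k$ gives $\operatorname{div}f+mN_k\ge0$.

These data are defined over a finite extension of $K$. By flattening, $N_k$ and $G$ are defined on a variety finite over a normal birational model of $X$. Take their norms and divide by the degree. This operation preserves effectivity and fixes divisors pulled back from $X$. It also preserves nefness, since norms of ample divisors are ample (EGA II, 6.6.1).

We obtain a nef model divisor $N'\le M+B/k$ with $H^0(mM)\subset H^0(mN')$. The divisor $B$ comes from $G$ and is independent of $k$. Take $k$ large, and add to $N'$ a small effective ample divisor on a model carrying $N'$. ∎

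The next proposition is the key step. It says that a psh function cannot grow faster than the sections of a divisor that bounds it. The proof adapts the classical proof of the domination principle. We replace one factor at a time, so that each error term is the quantity controlled by Lemma 3.1.

**Proposition 3.3.** *Let $g\in\mathcal P$ and let $M$ be big, with $g\preceq M$. Let $N$ be a model divisor with $H^0(mM)\subset H^0(mN)$ for all $m\ge1$. Then $g\preceq N$.*

*Proof.* Choose $V$ and $g_M$ so that $g$, $g_M$, $g_N$ are continuous on $V^{\rm an}$ and $g\le g_M$. Every semiample $P\le M$ satisfies $P\le N$. Apply Lemma 2.2 to $N$ and a relatively compact open subset of $V^{\rm an}$. After adding a constant to $g_N$, we get:

$(*)$ If $\psi\le g_M$ is a psh Green function of a semiample $P\le M$, then $\psi\le g_N$.

We claim that $g\le g_N+3$. Suppose not.

*Step 1: fixed data.* By Kodaira's lemma there is an ample $H\le M$. By (F6), it has a psh Green function $h\le g_M$ such that $\operatorname{MA}(h)$ charges $\{g>g_N+3\}$. Shrink $V$ so that $h$ is continuous on $V^{\rm an}$. Choose an open set $O\subset\{g>g_N+3\}$, relatively compact in $V^{\rm an}$, and a number $c>0$ with $\operatorname{MA}(h)(O)>c$. Fix $\varepsilon\in(0,1)$ with
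$$(1-\varepsilon)g+\varepsilon h>g_N+2\quad\text{on }O.$$
Now let $\eta>0$ be arbitrary. The numbers $c$ and $\varepsilon$ do not depend on it.

*Step 2: an ample divisor almost orthogonal to its complement in $M$.* By Lemma 3.1, choose a semiample $P_0$ with $H\le P_0\le M$ and $(M-P_0)\cdot P_0^{n-1}<\eta$. On a model $X$ carrying $P_0$, $M$ and $g_M$, choose an ample $Q\le P_0$. Let $p_0,q\le g_M$ be psh Green functions of $P_0,Q$.

Shrink $V$ so that it lies in $X$ and $p_0,q$ are continuous on $V^{\rm an}$. By Lemma 2.1(c) there is an open $O'\subset O$, relatively compact in the new $V^{\rm an}$, with $\operatorname{MA}(h)(O')>c$. Subtract a constant from $p_0$ so that $p_0<h$ on $O'$. For small rational $s>0$, put
$$P=(1-s)P_0+sQ,\qquad p=(1-s)\max(h,p_0)+sq,\qquad\varphi=(1-\varepsilon)g+\varepsilon p-1 .$$
Then $P\le M$ is ample on $X$, $p\le g_M$ is a psh Green function of $P$, and $\varphi\le g_M-1$. For $s$ small enough,
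$$(M-P)\cdot P^{n-1}<\eta,\qquad\operatorname{MA}(p)(O')>c,\qquad\varphi>g_N\text{ on }O'.$$

*Step 3: an almost extremal Green function.* The function $f=g_M-p$ is continuous from $X^{\rm an}$ to $[0,+\infty]$ and is bounded on $O'$. By Lemma 2.2 there is $C_1$ such that every $w\in\operatorname{PSH}(p)$ with $w\le f$ satisfies $w\le C_1$. Apply (F5) to $f_1=\min(f,C_1+2)$. This gives $w\le f_1$ such that $\psi=p+w$ satisfies
$$\int(f_1-w)\operatorname{MA}(\psi)<\eta.$$

Let $\Omega=\{\psi<\varphi\}$. On $\Omega$ we have $w<f-1$, and hence $f_1-w>1$. Thus $\operatorname{MA}(\psi)(\Omega)<\eta$. Also $\psi\le g_N$ by $(*)$, so $O'\subset\Omega$.

*Step 4: iteration.* Put
$$a_j=\int_\Omega(dd^cp)^j\wedge(dd^c\psi)^{n-j},\qquad\Theta_j=(dd^cp)^j\wedge(dd^c\psi)^{n-1-j}.$$
We have shown that $a_0<\eta$ and $a_n>c$.

Write $M=H_1-H_2$ with $H_i$ ample, with psh Green functions $h_i$. Then $\max(\varphi,\psi)+h_2\le h_1+O(1)$. Lemma 2.1(a) and (F3) give
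$$\int dd^c\max(\varphi,\psi)\wedge\Theta_j-\int dd^c\psi\wedge\Theta_j\le M\cdot P^{n-1}-P^n<\eta .$$
Since $g$ is psh, Lemma 2.1(b) now yields
$$\varepsilon a_{j+1}\le\int_\Omega dd^c\varphi\wedge\Theta_j\le a_j+\eta\qquad(0\le j<n).$$
Hence $\varepsilon^nc\le(n+1)\eta$. This is false for small $\eta$. ∎

*Proof of Theorem 2.* We first show that $g\preceq M'$ implies that $M'$ is pseudoeffective. Let $t>0$ be rational with $M'+tA$ big. Lemma 3.2 and Proposition 3.3 give an ample $N$ with $g+tg_A\preceq N\le M'+tA+\eta A'$. So
$$t^nA^n\le\int\operatorname{MA}(g+tg_A)\le N^n\le\operatorname{vol}(M'+(t+\eta)A).$$
Letting $\eta\to0$ gives $\operatorname{vol}(M'+tA)\ge t^nA^n$. By continuity of the volume, the threshold at which $M'+tA$ becomes big cannot be positive.

Now let $M\ge D(g)$. Choose $M_0$ with $g\preceq M_0$, and a model $X$ carrying $M$, $M_0$ and $A$. Let $E_1,\dots,E_r$ be the components of $M$ and $M_0$ on $X$, and let $B\ge\sum E_i$ be Cartier on $X$.

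For rational $t>0$, choose $M_i$ with $g\preceq M_i$ and $\operatorname{ord}_{E_i}M_i\le\operatorname{ord}_{E_i}M+t$. Put
$$M'=\min(M_0,\dots,M_r)+tA,\qquad M''=M+t(A+B).$$
Then $g\preceq M'$, and $M'$ is big by the first paragraph. Along every prime divisor of $X$, the coefficient of $M'$ is at most that of $M''$. As $X$ is normal, $H^0(mM')\subset H^0(mM'')$. In particular $M''$ is big.

Apply Lemma 3.2 to $M''$, with $\eta/2$ in place of $\eta$, to get $N$. Proposition 3.3, applied to $M'$, gives $g\preceq N$. For small $t$ we have $N\le M+\eta A'$ with $A'\sim_{\mathbb Q}A$ effective.

Finally, $\widetilde L^n\le N^n\le\operatorname{vol}(M+\eta A)$. Conversely, for nef $N_i\ge\widetilde L$, the result applied to $\min_iN_i$ gives $N\ge\widetilde L$ with $\operatorname{vol}(N)\le\prod_i(N_i+\eta A)$. This proves the volume formula. ∎

## 4. Proof of Theorem 1(a)

**Lemma 4.1.** *Let $\mu$ be a mixed measure of functions in $\mathcal P$. Then $\mu\{w\le-s\}\to0$ as $s\to\infty$, uniformly over $w\in\operatorname{PSH}(g_A)$ with $\sup w=0$.*

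*Proof.* We may assume $\mu=\operatorname{MA}(\varphi)$ with $\varphi\in\mathcal P$. Choose $h=kg_{A'}+C\ge\varphi$. For $\eta>0$, put
$$\Omega=\{h+\eta(g_A+w)+\eta s/2<\varphi+\eta g_A\}.$$
Then $\Omega\subset\{w<-s/2\}$ and $\{w\le-s\}\subset\Omega\cup\{h-\varphi\ge\eta s/2\}$. Lemma 2.1(b) applies with vanishing bracket, and gives
$$\mu(\Omega)\le\operatorname{MA}\big(h+\eta(g_A+w)\big)(\Omega)\le k^n\operatorname{MA}(g_A)\{w<-s/2\}+\big((k+\eta)^n-k^n\big)A^n .$$
The first term on the right is $O(1/s)$, uniformly in $w$, by (F4). Also $\mu\{h-\varphi\ge\eta s/2\}\to0$. Let $s\to\infty$ and then $\eta\to0$. ∎

**Proposition 4.2.** *Let $p,g\in\mathcal P$, and suppose that $\operatorname{cap}\{p-g\ge t\}\le e^{-t/\varepsilon}$ for all large $t$. Then*
$$\int dd^cp\wedge\Theta\le\int dd^cg\wedge\Theta+\varepsilon\int dd^cg_A\wedge\Theta .$$

*Proof.* Write $I(\varphi)=\int dd^c\varphi\wedge\Theta$. Put $S=\{p-g\ge t\}$ and $v=\max(g,p-t)$. Since $v=g$ on the open complement of $S$,
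$$\int_Sdd^cv\wedge\Theta\ge I(v)-I(g).\tag{6}$$

Let $W\subset S$ be compact. By (4) there is $w\in\operatorname{PSH}(g_A)$ with $\sup w=0$ and $w\le1-t/\varepsilon$ on $W$. Fix $\sigma>0$ and put
$$\varepsilon'=(1+3\sigma)\varepsilon,\qquad\varphi=v+\varepsilon'g_A,\qquad\psi=p+\varepsilon'(g_A+w)+2\sigma t .$$
Then $\varphi-\psi=\max(g-p,-t)-\varepsilon'w-2\sigma t$. So, when $\sigma t>\varepsilon'$, the set $\Omega=\{\psi<\varphi\}$ satisfies
$$W\subset\Omega\subset\{w\le-\sigma t/\varepsilon'\}\cup\{g-p\ge\sigma t\}.$$
Since $\max(\varphi,\psi)=\varphi+O(1)$, Lemma 2.1 gives
$$\int_Wdd^cv\wedge\Theta\le\int_\Omega dd^cp\wedge\Theta+\varepsilon'I(g_A)+I(v)-I(p).$$
By Lemma 4.1, the first term on the right tends to $0$ as $t\to\infty$, uniformly in $W$. Take the supremum over $W$ and use (6). We get $I(p)\le I(g)+\varepsilon'I(g_A)+o(1)$. Let $t\to\infty$ and then $\sigma\to0$. ∎

*Proof of Theorem 1(a).* Let $g_i$ be the function attached to $\overline L_i$. Given nef $N_i\ge\widetilde L_i$, Theorem 2 and Lemma 2.1(a) give
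$$\int dd^cg_1\wedge\dots\wedge dd^cg_n\le\prod_i(N_i+\eta A)$$
for every $\eta>0$. This proves the first inequality.

Finiteness of $\delta$ is proved in §5, using only this first inequality. Let $\varepsilon_i>\delta(g_i)$, and choose $M_i$ satisfying (3) for $g_i$ and $\varepsilon_i$. Let $\tau>0$. For each $i$, choose nef $N_{ij}\ge\widetilde L_j$, for $j\ne i$, with
$$A\cdot\prod_{j\ne i}N_{ij}<A\cdot\prod_{j\ne i}\widetilde L_j+\tau.$$
Apply Theorem 2 to $g_j$ and the minimum of $M_j$ and all the $N_{ij}$. This gives an ample $P_j\ge\widetilde L_j$ with
$$g_j\preceq P_j,\qquad P_j\le M_j+\eta A_j',\qquad P_j\le N_{ij}+\eta A'_j.$$

Choose a psh Green function $p_j\le g_{M_j}+\eta g_{A_j'}$ of $P_j$. Then $p_j-(g_j+\eta g_{A'_j})\le g_{M_j}-g_j$. So Proposition 4.2 gives, for every $\Theta$,
$$\int dd^cp_j\wedge\Theta\le\int dd^cg_j\wedge\Theta+(\varepsilon_j+\eta)\int dd^cg_A\wedge\Theta .$$
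Replace the $p_j$ by the $g_j$ one at a time, and bound the error terms by Lemma 2.1(a). We obtain
$$\widetilde L_1\cdots\widetilde L_n\le P_1\cdots P_n\le\int dd^cg_1\wedge\dots\wedge dd^cg_n+\sum_i(\varepsilon_i+\eta)\,A\cdot\prod_{j\ne i}(N_{ij}+\eta A).$$
Let $\eta\to0$, then $\tau\to0$, then $\varepsilon_i\to\delta(g_i)$. ∎

## 5. Proof of Theorem 1(b) and (c)

The argument is modelled on an envelope construction of Darvas–Di Nezza–Lu [DDL]. We use (F5) in place of the envelope.

Put $d=\widetilde L^n-\int\operatorname{MA}(g)\ge0$, and let $k$ and $M$ be as in Theorem 1(b).

**Proposition 5.1.** *If $b>0$ and $(1+b)^nd<\widetilde L^n$, then $\delta(g)\le k/b$.*

*Proof.* Fix a rational $k'>k$ and $0<b'<b$. Apply Theorem 2 to the minimum of $M$ and nef divisors that almost compute $\widetilde L^n$. We obtain $N$, ample on a model $X$, such that $g\preceq N$, the divisor $k'A-N$ is big, and
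$$(1+b)^n\Big(N^n-\int\operatorname{MA}(g)\Big)<N^n .$$
Let $p\ge g$ be a psh Green function of $N$, and put $u=p-g\ge0$ on $V^{\rm an}\subset X^{\rm an}$. Since $p+bg\ge(1+b)g$, Lemma 2.1(a) gives
$$\Delta:=(1+b)^nN^n-\int\operatorname{MA}(p+bg)<N^n .$$
Choose $c,\eta>0$ with
$$\operatorname{MA}(p+bg)\{u>c/b\}+\Delta+\eta<N^n.\tag{7}$$
Below, $C$ denotes constants independent of $t$ and $W$.

Let $W\subset\{u\ge t\}$ be compact and non-empty. Choose a continuous $\chi\colon V^{\rm an}\to[0,1]$ with compact support, equal to $1$ on $W$. Then $f=-b'\chi u$ extends by zero to a continuous function on $X^{\rm an}$. By (F5) there is $w\in\operatorname{PSH}(p)$ with $w\le f\le0$ and
$$\operatorname{MA}(p+w)\{w\le f-1\}<\eta .$$

Apply Lemma 2.1(b) to $\varphi=(1+b)p+w$ and $\psi=p+bg+c$. Here $\Omega=\{w+bu>c\}\subset\{u>c/b\}$, and the bracket equals $\Delta$. Hence
$$\operatorname{MA}(p+w)(\Omega)\le\operatorname{MA}(\varphi)(\Omega)\le\operatorname{MA}(p+bg)\{u>c/b\}+\Delta .$$
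The measure $\operatorname{MA}(p+w)$ has mass $N^n$. So by (7) there is a point $x\in V^{\rm an}$ outside both $\Omega$ and $\{w\le f-1\}$. At this point,
$$-b'u(x)-1<w(x)\le c-bu(x).$$
Thus $u(x)<(c+1)/(b-b')$, and so $\sup w\ge-C$. On the other hand, $w\le-b't$ on $W$.

It remains to pass from $N$ to $A$. Choose, independently of $t$ and $W$, a divisor $A'\sim_{\mathbb Q}A$ with $N\le k'A'$. Then
$$w'=\max\big((p+w)/k'-g_{A'},\,-b't/k'\big)\in\operatorname{PSH}(g_A),$$
and $w'\le-b't/k'+C$ on $W$. By Lemma 2.2, $\sup_Ow\ge-C$ on a fixed non-empty open $O$ that is relatively compact in the locus where $p$ and $g_{A'}$ are finite. Hence $\sup w'\ge-C$.

By (4), $\operatorname{cap}\{u\ge t\}\le Ce^{-b't/k'}$. So $\delta(g)\le k'/b'$. Let $k'\to k$ and $b'\to b$. ∎

The definition gives $\delta(g+g_A)=\delta(g)$. The function $g+g_A$ has positive mass, so it satisfies the hypothesis of Proposition 5.1 for small $b$. Thus $\delta(g)<\infty$.

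If $\delta=\delta(g)>0$, Proposition 5.1 gives $(1+b)^nd\ge\widetilde L^n$ for all $b>k/\delta$. This is the lower bound in Theorem 1(b). The upper bound is a case of (a), and (c) follows from (b). ∎

Applying (c) to $g+g_A$ also shows that the condition $\delta(g)=0$ does not depend on the choice of $X_0$, $A$ and $g_A$.

## 6. Adelic line bundles

Let $\overline L$ be adelic, and let $(D_0,g_0)$ be a boundary divisor. The Cauchy condition gives, for each rational $\varepsilon>0$, a divisor $D_\varepsilon$ on a compactification of $U$ with
$$|g-g_{D_\varepsilon}|\le\varepsilon g_0 .$$
Consequently
$$D_\varepsilon-\varepsilon D_0\le D(g)\le D_\varepsilon+\varepsilon D_0.\tag{8}$$
So $D(g)$ is the geometric part of $\overline L$. Fix $k$ and an effective $A'\sim_{\mathbb Q}A$ with $D_0\le kA'$.

Suppose that $\widetilde L_1,\dots,\widetilde L_n$ are strongly nef, that is, (8) holds with nef divisors $D_{i,\varepsilon}$. Then $D_{i,\varepsilon}+\varepsilon kA'$ is nef and dominates $\widetilde L_i$. Conversely, any nef $N_i\ge\widetilde L_i$ satisfies $N_i+\varepsilon kA'\ge D_{i,\varepsilon}$. Hence (2) equals $\lim_{\varepsilon\to0}D_{1,\varepsilon}\cdots D_{n,\varepsilon}$, the Yuan–Zhang intersection number.

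The metric of a strongly nef adelic line bundle is psh. By (F1) and (F3), our measure is then the one in [YZ, Guo]. So Corollary 3(a) gives Guo's theorem by multilinearity.

*Proof of Corollary 3(a).* Put $M=D_\varepsilon+\varepsilon D_0$ and $g_M=g_{D_\varepsilon}+\varepsilon g_0$. Then
$$0\le g_M-g\le2\varepsilon g_0\le2\varepsilon k\,g_{A'}+O(1).$$
The section defining a multiple of $A'$ shows that $\operatorname{cap}\{g_M-g\ge t\}\le Ce^{-t/(2k\varepsilon)}$. Hence $\delta(g)=0$, and (1) follows from Theorem 1(a).

By (8) and Theorem 2, $\widetilde L^n$ lies between $\operatorname{vol}(D_\varepsilon-\varepsilon D_0)$ and $\operatorname{vol}(D_\varepsilon+\varepsilon D_0)$. Both tend to the Yuan–Zhang volume [YZ, Theorem 5.2.1]. ∎

*Proof of Corollary 3(b).* Given Proposition 3.3, we can conclude as in [Do]. Take $X_0$ to be a smooth compactification of $U$, and fix a rational $t>0$. The divisor $M=D_\varepsilon+\varepsilon D_0+tA$ is big, by the first step in the proof of Theorem 2. It is defined on a smooth $X$ obtained from $X_0$ by blowing up a subscheme of the boundary.

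Carry out the construction (5) with $Y=X$, over $K$, for a divisible index $l$. We obtain the nef divisor $N_l=M+(G-F_l)/l$. Proposition 3.3 gives $g+tg_A\preceq N_l$. By (8), $N_l\ge M-2\varepsilon D_0$, that is, $F_l\le G+2l\varepsilon D_0$. This holds for every member $G$ of a base point free system, so
$$0\le F_l/l\le2\varepsilon D_0 .$$
In particular, the blow-up of $J_l$ is an isomorphism over $U$.

Choose a $\mathbb Q$-divisor $R$ with $0\le R\le\varepsilon D_0$ and $A-R$ ample on $X$. For large $l$, the divisor $t(A-R)-G/l$ is ample. Hence $M-F_l/l+t(A-R)$ is nef. It differs from $D_\varepsilon+2tA$ by a boundary divisor lying between $-(1+t)\varepsilon D_0$ and $\varepsilon D_0$.

Letting $\varepsilon\to0$ shows that $\widetilde L+2tA$ is strongly nef for every rational $t>0$. So $\widetilde L$ is nef. For the last assertion, apply (a) to the $\overline L_i+2t\overline A$ and let $t\to0$. ∎

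## 7. Examples

These examples work over every field $K$ considered here.

**Example 7.1 (the formula holds, but the metric is not adelic).** Let $a\in K$ with $0<|a|<1/2$. On $\mathbb G_m^{\rm an}$ put
$$g=\sum_{j\ge1}2^{-j}\max\big(\log|z-a^j|,\ 2^jj\log|a|\big).$$
The series converges locally uniformly, so $g$ is psh. We have $g\preceq[\infty]$, and the $j$-th term has mass $2^{-j}$. Hence $\int dd^cg=\deg D(g)=1$, and $\delta(g)=0$ by Theorem 1(c).

Now $g(a^j)\le\log|a^j|$. But on every circle $|z|=r$ the maximum of $g$ is at least $2\log|a|$, as one sees from the circle mean or the Gauss point. So $g/\log|z|$ has no limit as $z\to0$. Therefore $g$ is not adelic on any open subset.

**Example 7.2 (the formula fails).** We use the classical device of a polar Cantor set. Choose $a_j\in K^\times$ with $|a_1|\le1/4$ and $|a_{j+1}|\le\min(|a_j|/4,e^{-4^j})$. Let $\mu$ be the uniform Bernoulli measure on $Z=\{\sum e_ja_j:e_j\in\{0,1\}\}$, and put
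$$u(z)=\int\log|z-\zeta|\,d\mu(\zeta).$$
On $Z$ we have $u\le2^{-j}\log(2e^{-4^j})$ for all $j$, so $u=-\infty$ there. The function $u$ is upper semicontinuous and is pluriharmonic off $Z$. Thus $e^u$ is continuous.

For $n\ge2$ and rational $\nu\in(0,1]$, define on $U=\mathbb A^1\times\mathbb G_m^{n-1}$
$$g_\nu=\max\big(\nu u(z_1),\log|z_2|,\dots,\log|z_n|\big).$$
Locally this is a maximum of at most $n$ pluriharmonic functions. So it is continuous and psh, and $\operatorname{MA}(g_\nu)=0$.

Let $M_\nu$ be the semiample toric divisor with Green function $\max(0,\nu\log|z_1|,\log|z_2|,\dots,\log|z_n|)$. Clearly $g_\nu\preceq M_\nu$. We claim that $D(g_\nu)=M_\nu$.

Since $\mu$ has no atoms, the supremum of $u$ on a disc with fixed centre and radius $r$ is $o(|\log r|)$ as $r\to0$. Near infinity, $u=\log|z|+O(1)$. Consider a curve germ, with parameter $\tau$, on which $z_1$ is non-constant. By the two estimates, the maxima of $g_\nu$ and $g_{M_\nu}$ on $|\tau|=r$ differ by $o(|\log r|)$. Taking germs through general points of prime divisors, over finite extensions of $K$, shows that $g_\nu\preceq M$ forces $M\ge M_\nu$. This proves the claim.

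So the mass is $0$, while the intersection number is $M_\nu^n=\nu$.

**Optimality of the exponents.** Let $A$ be the hyperplane at infinity in $\mathbb P^n$, with $g_A=\max(0,\log|z_1|,\dots,\log|z_n|)$. In both families below we have $1\le\widetilde L^n\le2^n$, and we can take $k=2$. Call $\widetilde L^n-\int c_1(\overline L)^n$ the defect.

- For $g_\nu+g_A$, the defect is at least $\nu$, by binomial expansion and Lemma 2.1(a). Using $\max(u(z_1)-g_A,-t/\nu)$ in (4) gives $\delta\le\nu$. So by Theorem 1(b), the defect is comparable to $\delta$ as $\nu\to0$.

- For $\nu g_1+g_A$, we have $\delta=\nu\,\delta(g_1)>0$. On $|z_1|>1$ we have $u=\log|F|$ with $F$ analytic and invertible. Replacing $z_i$ by $z_iz_1/F(z_1)$ for $i\ge2$ turns $g_1$ into $g_A$ there, up to a pluriharmonic function. Hence $(dd^cg_1)^{n-1}\wedge dd^c\max(1,\log|z_1|)$ has mass $1$. By Lemma 2.1(a), $(dd^cg_1)^j\wedge(dd^cg_A)^{n-j}$ has mass $1$ for every $j<n$. The defect is therefore $\nu^n$, which is comparable to $\delta^n$.
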